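\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{thm-restate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\cov}{cov}

\title{A $7/8$-Approximation for the\\ Maximum 2-Edge-Colorable Subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximum 2-edge-colorable subgraph problem asks for two disjoint matchings with as many edges as possible. It is APX-hard. The best known approximation ratios are $0.842$ for simple graphs (Chen, Konno and Matsushita, 2010) and $10/13$ for multigraphs (Feige, Ofek and Wieder, 2002). We study a relaxation of the problem in which one seeks a largest 2-matching whose vertices of degree two can all be covered by a single matching. The Gallai--Edmonds decomposition makes this relaxation tractable.

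We obtain (i) a deterministic polynomial-time $7/8$-approximation for simple graphs, and (ii) a $5/6$-approximation for multigraphs that needs only ordinary matching computations and runs in time $O(|E|^{3/2})$. Both rest on (iii) a sharp inequality: if a matching $M$ covers the vertices of degree two of a triangle-free 2-matching $F$, then $F\cup M$ contains two disjoint matchings with at least $(3|F|+|M|)/4$ edges in total.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many scheduling tasks consist of pairwise requests between stations, each of which can serve one request at a time. The requests served in one time slot form a matching. Serving all requests in few slots is therefore an edge coloring problem. When the number of slots is fixed, one instead wants to serve as many requests as possible. Feige, Ofek and Wieder~\cite{FOW02} studied this version, motivated by call admission in satellite networks. With one slot it is the maximum matching problem, and they showed that it is APX-hard already with two.

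The case of two slots is the \emph{maximum 2-edge-colorable subgraph} problem (2-ECS). Given a graph $G=(V,E)$, the task is to find matchings attaining
\[
\nu_2(G):=\max\{|R|+|B| : R,B \text{ are disjoint matchings in } G\}.
\]
Two upper bounds on this number are immediate. First, $\nu_2(G)\le 2\nu(G)$, where $\nu(G)$ is the matching number. Second, $R\cup B$ is a \emph{2-matching}, that is, a set of edges meeting every vertex at most twice, and it contains no triangle. Hence $\nu_2(G)$ is at most the size of a largest triangle-free 2-matching, which can be computed in simple graphs by an algorithm of Hartvigsen~\cite{Har84,Har24}.

Choosing two maximum matchings greedily gives a $3/4$-approximation. Feige et al.\ improved this to $10/13\approx0.769$, and their algorithm also applies to multigraphs. For simple graphs, deleting an edge from each odd cycle of a largest triangle-free 2-matching gives $4/5$. A sequence of papers improved on this by reconnecting the resulting pieces. Chen, Tanahashi and Wang~\cite{CTW08} reached $468/575\approx0.814$, Chen and Tanahashi~\cite{CT09} reached $24/29\approx0.828$, and Kosowski~\cite{Kos09} reached $5/6$. Finally, Chen, Konno and Matsushita~\cite{CKM10} obtained roughly $0.842$. To our knowledge, neither this ratio nor the ratio $10/13$ for multigraphs has been improved since.

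The two upper bounds above can be weak at the same time. In the disjoint union of a 5-cycle and a single edge, both equal $6$, while $\nu_2=5$. The 2-matching overestimates the cycle, and the doubled matching overestimates the edge. In this work we tie the two objects together.

\begin{definition}[Anchored 2-matching]
For a 2-matching $F$, let $S(F)$ be the set of vertices incident to two edges of $F$. A matching $M$ is an \emph{anchor} of $F$ if it covers $S(F)$. We call $F$ \emph{anchored} if it has an anchor.
\end{definition}

An anchor may share any number of edges with $F$. The union of two disjoint matchings is anchored by either of them, so the restriction to anchored 2-matchings excludes no solution of 2-ECS.

\subsection{Our contributions.}\label{sec:contributions}

Our main result raises the ratio for simple graphs from $0.842$ to $0.875$.

\begin{restatable}{theorem}{thmSimple}\label{thm:simple}
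There is a deterministic polynomial-time $7/8$-approximation algorithm for 2-ECS in simple graphs.
\end{restatable}

The algorithm computes one largest triangle-free 2-matching, in an auxiliary graph of linear size. If we use an unrestricted 2-matching instead, we still match Kosowski's ratio. This variant avoids Hartvigsen's algorithm and allows parallel edges, so it also improves the ratio $10/13$.

\begin{restatable}{theorem}{thmMulti}\label{thm:multi}
There is a deterministic $5/6$-approximation algorithm for 2-ECS in multigraphs with running time $O(|E|^{3/2})$.
\end{restatable}

Both algorithms round an anchored 2-matching by means of the following structural result.

\begin{restatable}{theorem}{thmStructure}\label{thm:structure}
Let $F$ be a 2-matching in a multigraph, and let $M$ be an anchor of $F$. In linear time one can find disjoint matchings $R,B\subseteq F\cup M$ such that
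\begin{enumerate}[(i)]
\item $|R|+|B|\ge (2|F|+|M|)/3$, and
\item $|R|+|B|\ge (3|F|+|M|)/4$ if $F$ is triangle-free.
\end{enumerate}
\end{restatable}

The proof compares two candidate solutions. The first keeps $M$ as one color class and takes the other from $F\setminus M$. The second keeps most of $F$, and uses edges of $M$ to join odd cycles into paths. We assign a \emph{surplus} to each component of $F$. The total surplus determines the size of the first candidate exactly, and it also bounds the loss of the second. Thus, whenever the second candidate loses many edges, the first is large.

Both inequalities in Theorem~\ref{thm:structure} are sharp, and $7/8$ and $5/6$ are the best ratios that our upper bounds can certify (Section~\ref{sec:tight}). We do not determine the approximation threshold of 2-ECS, which may be larger than $7/8$.

\subsection{Further related work.}

Reconnecting opened odd cycles by outside edges is the approach of the earlier algorithms~\cite{FOW02,CTW08,CT09,Kos09,CKM10}, and our second candidate is of this kind. Grouping the cycles of a 2-matching into stars before patching them goes back to the work of Papadimitriou and Yannakakis~\cite{PY93} on the traveling salesman problem with distances one and two.

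Our first candidate is related to the \emph{residual matching} problem, which asks for a maximum matching $M$ maximizing $\nu(G-M)$. Khojabaghyan and Mkrtchyan~\cite{KM12} showed that any perfect matching is a $2/3$-approximation for that problem. Niu and Jia~\cite{NJ26} recently obtained this ratio for all graphs.

The vertex sets that can be covered by a matching form a transversal matroid, as shown by Edmonds and Fulkerson~\cite{EF65}. Our auxiliary graph encodes this matroid. For more than two colors, see the results and the overview in Kami\'nski and Kowalik~\cite{KK14}.

\section{Preliminaries}\label{sec:prelims}

Graphs have no loops, and may have parallel edges unless they are called simple. We assume that the input graph has no isolated vertices. A 2-matching is a subset of $E$, so it uses each edge at most once.

The \emph{components} of a 2-matching $F$ are those of the graph $(V,F)$. Each is a path, possibly a single vertex, or a cycle, possibly formed by two parallel edges. We call $F$ \emph{triangle-free} if no component is a cycle of length three. A 2-matching without odd cycles splits into two disjoint matchings, by coloring the edges of each component alternately.

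Let $X$ be the set of vertices missed by at least one maximum matching of $G$. Let $Y$ consist of the vertices outside $X$ with a neighbor in $X$, and put $Z:=V\setminus(X\cup Y)$. This partition is the \emph{Gallai--Edmonds decomposition} of $G$. We use the following standard facts (see~\cite{LP86}).
\begin{enumerate}[(F1)]
\item Each component $Q$ of $G[X]$ is factor-critical: $Q-r$ has a perfect matching for every $r\in V(Q)$. In particular, $|V(Q)|$ is odd.
\item Each edge leaving a component of $G[X]$ ends in $Y$, and each maximum matching covers $Y\cup Z$.
\item Given a matching $M_0$ and a maximum matching $M^*$, one can find in linear time a maximum matching that covers all vertices covered by $M_0$.
\end{enumerate}
Fact (F2) holds by definition. For (F3), augment $M_0$ along all components of $M_0\triangle M^*$ that are $M_0$-augmenting paths.

For Theorem~\ref{thm:simple} we also need the following result. A different algorithm is given by Paluch~\cite{Pal23}.

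\begin{theorem}[Hartvigsen~\cite{Har84,Har24}]\label{thm:hartvigsen}
A triangle-free 2-matching of maximum cardinality in a simple graph can be found in deterministic polynomial time.
\end{theorem}

\section{Structural Results}\label{sec:structure}

This section shows how to round an anchored 2-matching.

\thmStructure*

The proof has three steps. Lemma~\ref{lem:first} expresses the size of the first candidate through the surpluses. Lemma~\ref{lem:surplus} bounds the surplus of each component from below. Lemma~\ref{lem:second} constructs the second candidate and charges its loss to the surpluses.

Fix $F$ and $M$. A \emph{port} is a vertex covered by an edge of $M\setminus F$. For a component $K$ of $F$, let $\ell(K)$ be its number of edges, $p(K)$ its number of ports, and $\cov(K)$ the number of its vertices covered by $M$. Then
\begin{equation}\label{eq:cov}
\cov(K)=p(K)+2|M\cap E(K)|.
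\end{equation}
Write $K-M$ for the graph $(V(K),E(K)\setminus M)$. The \emph{surplus} of $K$ and the total surplus are
\[
s(K):=\cov(K)+4\nu(K-M)-2\ell(K),
\qquad
s(F):=\sum_K s(K).
\]
The sum runs over all components of $F$, including single vertices.

\begin{lemma}\label{lem:first}
Let $N$ be a maximum matching of $(V,F\setminus M)$, and let $A_1:=M\cup N$. Then $A_1$ is a union of two disjoint matchings, and
\[
4|A_1|=2|F|+2|M|+s(F).
\]
\end{lemma}

\begin{proof}
The matchings $M$ and $N$ are disjoint by construction. Summing over the components of $F$, we have $\sum_K\cov(K)=2|M|$, $\sum_K\nu(K-M)=|N|$ and $\sum_K\ell(K)=|F|$. Hence $s(F)=2|M|+4|N|-2|F|$. The claim follows from $|A_1|=|M|+|N|$.
\end{proof}

\begin{lemma}\label{lem:surplus}
Let $K$ be a component of $F$.
\begin{enumerate}[(a)]
\item If $K$ is a path or an even cycle, then $s(K)\ge p(K)$.
\item If $K$ is an odd cycle, then $s(K)\ge\min\{p(K),\ell(K)-2\}$.
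\item If $K$ is an odd cycle, then $s(K)\ge1$. If moreover $\ell(K)\ge5$, then $s(K)\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h:=|M\cap E(K)|$, and let $c$ be the number of components of $K-M$ with an odd number of vertices. Every component of $K-M$ is a path or a cycle, so
\[
2\nu(K-M)=|V(K)|-c.
\]

Suppose that $K$ is a path. Then $|V(K)|=\ell(K)+1$, and therefore $s(K)=\cov(K)+2-2c$. The graph $K-M$ has $h+1$ components, so $c\le h+1$. By~\eqref{eq:cov}, we get $s(K)\ge\cov(K)-2h=p(K)$.

Suppose now that $K$ is a cycle. All its vertices lie in $S(F)$ and are covered by $M$. Thus $\cov(K)=|V(K)|=\ell(K)$, and
\begin{equation}\label{eq:cycle}
s(K)=\ell(K)-2c.
\end{equation}
If $h\ge1$, then $K-M$ has $h$ components, so $s(K)\ge\ell(K)-2h=p(K)$. If $h=0$ and $K$ is even, then $c=0$ and $s(K)=\ell(K)=p(K)$. If $h=0$ and $K$ is odd, then $c=1$ and $s(K)=\ell(K)-2$. This proves (a) and (b).

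For (c), note that $K-M$ has no isolated vertex, because the matching $M$ cannot contain both cycle edges at a vertex. Each component counted by $c$ therefore has at least three vertices, and $c\le\ell(K)/3$. By~\eqref{eq:cycle}, $s(K)$ is an odd integer that is at least $\ell(K)/3$. Both bounds in (c) follow.
\end{proof}

\begin{lemma}\label{lem:second}
Let $\sigma\ge1$, and suppose that $s(C)\ge\sigma$ for every odd cycle $C$ of $F$. In linear time one can find a 2-matching $A_2\subseteq F\cup M$ without odd cycles such that
\[
(\sigma+1)\,(|F|-|A_2|)\le s(F).
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph whose nodes are the odd cycles of $F$, where two distinct cycles are adjacent if an edge of $M$ joins them. Scan the edges of $\Gamma$, and discard an edge if both its ends currently have degree at least two. This creates no new isolated node, and every surviving edge has an end of degree one. The non-isolated nodes of $\Gamma$ are thus partitioned into stars, each with a center and at least one leaf. In a star with two nodes, either may serve as the center.

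We obtain $A_2$ from $F$ by modifying the isolated nodes and each star separately. Paths and even cycles of $F$ remain unchanged. The \emph{loss} of a modification is the number of edges deleted minus the number added.

\medskip\noindent\textbf{Isolated nodes.}
Suppose that $\Gamma$ has $i$ isolated nodes. Delete one edge from each of these cycles, for a loss of $i$.

Such a cycle $C$ has an odd number of vertices, all covered by $M$. Hence some edge $e_C\in M$ has exactly one end in $C$. This edge is not in $F$, so its other end is a port. Since $C$ is isolated in $\Gamma$, this port lies on a path or an even cycle of $F$. Different cycles $C$ yield different ports, because $M$ is a matching. By Lemma~\ref{lem:surplus}(a), the paths and even cycles have total surplus at least $i$. Together with the isolated nodes, they have total surplus at least $(\sigma+1)i$.

\medskip\noindent\textbf{Stars.}
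Consider a star with center $C$ and leaves $C_1,\dots,C_j$. For $t=1,\dots,j$, fix an edge $u_tv_t\in M$ with $u_t\in V(C)$ and $v_t\in V(C_t)$. The vertices $u_1,\dots,u_j$ are distinct ports of $C$, so
\[
j\le p(C)\le\ell(C).
\]
In each leaf $C_t$, delete one cycle edge at $v_t$. This turns $C_t$ into a path ending in $v_t$. The treatment of the center depends on $j$.

\emph{Case 1: $j\le\ell(C)-2$.} Delete one edge of $C$ at $u_1$, and add $u_1v_1$. The loss of the star is $j$. Lemma~\ref{lem:surplus}(b) gives $s(C)\ge j$, so the cycles of the star have total surplus at least $(\sigma+1)j$.

\emph{Case 2: $j\ge\ell(C)-1$.} At most one vertex of $C$ is not among $u_1,\dots,u_j$. As $\ell(C)\ge3$, two of these vertices, say $u_1$ and $u_2$, are consecutive on $C$. Delete the edge of $C$ between them, and add $u_1v_1$ and $u_2v_2$. The loss of the star is $j-1$. Lemma~\ref{lem:surplus}(b) gives $s(C)\ge\ell(C)-2\ge j-2$. Since $\sigma\ge1$, the cycles of the star have total surplus at least
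\[
\sigma j+j-2\ \ge\ (\sigma+1)(j-1).
\]

In both cases, every cycle of the star is opened into a path, and each added edge joins ends of two different paths. The vertices of the star therefore end up on vertex-disjoint paths.

\medskip
It follows that $A_2$ is a 2-matching without odd cycles. The surplus of each component of $F$ was counted exactly once, so adding the bounds gives the stated inequality. All steps take linear time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Compute $A_1$ and $A_2$. The matching $N$ in Lemma~\ref{lem:first} is found in linear time, since $F\setminus M$ consists of paths and cycles. The construction of $A_2$ does not depend on $\sigma$. For every $\sigma$ satisfying the hypothesis of Lemma~\ref{lem:second}, we have
\begin{align*}
4|A_1|+(\sigma+1)|A_2|
&\ge \bigl(2|F|+2|M|+s(F)\bigr)+\bigl((\sigma+1)|F|-s(F)\bigr)\\
&=(\sigma+3)|F|+2|M|.
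\end{align*}
Consequently,
\[
\max\{|A_1|,|A_2|\}\ \ge\ \frac{(\sigma+3)|F|+2|M|}{\sigma+5}.
\]
By Lemma~\ref{lem:surplus}(c), we may always take $\sigma=1$, which gives (i). If $F$ is triangle-free, we may take $\sigma=3$, which gives (ii). We return the larger of $A_1$ and $A_2$, split into two matchings.
\end{proof}

\section{Tightness}\label{sec:tight}

Our algorithms compare their output with the size of an anchored 2-matching and with $2\nu(G)$. The next proposition shows that no rounding procedure can do better against these bounds.

\begin{proposition}\label{prop:tight}
For $g\in\{3,5\}$, there is a simple graph $G_g$ on $n=2g+6$ vertices with a perfect matching $M$ and a 2-matching $F$ of size $n$, such that $\nu_2(G_g)=n-2$. For $g=5$, the graph is triangle-free.
\end{proposition}

\begin{proof}
Take a hexagon $w_0w_1\dots w_5$ and two cycles of length $g$, all vertex-disjoint, and let $F$ consist of their edges. Add a bridge from $w_0$ to the first $g$-cycle and a bridge from $w_3$ to the second. The two bridges, the edges $w_1w_2$ and $w_4w_5$, and perfect matchings of the remaining vertices of the $g$-cycles form a perfect matching $M$.

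A union of two matchings contains at most $g-1$ edges of each $g$-cycle. If it contains the bridge at $w_0$ or $w_3$, then it misses a hexagon edge at that vertex. Since $w_0$ and $w_3$ are not adjacent, it contains at most six edges among the hexagon and the bridges. Thus $\nu_2(G_g)\le2(g-1)+6=n-2$. Deleting one edge of each $g$-cycle from $F$ attains this bound.
\end{proof}

Here $M$ anchors $F$, and $|F|=2\nu(G_g)=n$. The ratio $\nu_2(G_g)/n$ is $5/6$ for $g=3$ and $7/8$ for $g=5$. Parts (i) and (ii) of Theorem~\ref{thm:structure}, respectively, hold with equality.

\section{A $7/8$-Approximation in Simple Graphs}\label{sec:simple}

We now turn to our main theorem.

\thmSimple*

It remains to compute a largest triangle-free anchored 2-matching. We reduce this to the same problem without the anchoring condition. The reduction is stated for multigraphs, so that it can be reused in Section~\ref{sec:multi}. A summary of the algorithm follows the proof.

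Let $(X,Y,Z)$ be the Gallai--Edmonds decomposition of $G$, and let $\mathcal Q$ be the set of components of $G[X]$. For a 2-matching to be anchored, each $Q\in\mathcal Q$ must either contain a vertex of degree at most one in it, or be assigned its own neighbor in $Y$. We represent this choice by an edge. Construct a graph $H$ from $G$ by adding
\begin{itemize}
\item a vertex $b_y$ for each $y\in Y$;
\item a vertex $a_Q$ for each $Q\in\mathcal Q$, joined to all vertices of $Q$ and to every $b_y$ such that $y$ has a neighbor in $Q$;
\item for each vertex $a_Q$ and each vertex $b_y$, a \emph{pendant edge} joining it to a new vertex of degree one.
\end{itemize}
The graph $H$ has $O(|E|)$ vertices and edges, and it is simple if $G$ is. Put
\[
d:=2|\mathcal Q|+|Y|.
\]
Note that if a 2-matching contains the pendant edge at $a_Q$ or $b_y$, then none of its cycles passes through that vertex.

\begin{lemma}\label{lem:forward}
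For every anchored 2-matching $F$ of $G$, there is a 2-matching $\hat F$ of $H$ with $|\hat F|=|F|+d$ that has the same cycles as $F$.
\end{lemma}

\begin{proof}
Let $M$ be an anchor of $F$. Add to $F$ all $|\mathcal Q|+|Y|$ pendant edges, and one further edge for each $Q\in\mathcal Q$, chosen as follows. If $Q$ has a vertex $v\notin S(F)$, add $a_Qv$ for one such $v$. Otherwise $M$ covers $V(Q)$. By (F1) and (F2), some edge of $M$ then joins $Q$ to a vertex $y\in Y$, and we add $a_Qb_y$.

Since $M$ is a matching, no $b_y$ is chosen twice. A vertex of $G$ receives at most one new edge, and only if it lies outside $S(F)$. Hence the result $\hat F$ is a 2-matching of size $|F|+d$. It contains all pendant edges, so all its cycles lie in $G$.
\end{proof}

\begin{lemma}\label{lem:backward}
Given a 2-matching $\hat F$ of $H$, one can find in polynomial time a 2-matching $F\subseteq\hat F\cap E$ with $|F|\ge|\hat F|-d$, together with a maximum matching $M$ of $G$ that anchors $F$.
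\end{lemma}

\begin{proof}
We modify $\hat F$ in two rounds. In the first round, we insert each missing pendant edge. If this raises the degree of its end $a_Q$ or $b_y$ to three, we delete a non-pendant edge at that end.

In the second round, we consider each $a_Q$ that is incident only to its pendant edge. We choose any $v\in V(Q)$ and insert $a_Qv$. If $v$ now has degree three, we delete another edge at $v$. The deleted edge belongs to $E$, because $a_Q$ is the only neighbor of $v$ outside $V$.

Call the resulting 2-matching $\tilde F$, and let $F:=\tilde F\cap E$. No step decreases the size or inserts an edge of $E$, so $|\tilde F|\ge|\hat F|$ and $F\subseteq\hat F$. The set $\tilde F$ contains all pendant edges and exactly one other edge $f_Q$ at each $a_Q$. These $d$ edges are all of $\tilde F\setminus E$. Thus $|F|\ge|\hat F|-d$.

Next we construct a matching $M_0$ of $G$. For each $Q\in\mathcal Q$, choose a vertex $r_Q\in V(Q)$ according to $f_Q$.
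\begin{itemize}
\item If $f_Q=a_Qv$ with $v\in V(Q)$, let $r_Q:=v$. In this case $r_Q\notin S(F)$.
\item If $f_Q=a_Qb_y$, let $r_Q$ be a neighbor of $y$ in $Q$, and put an edge $r_Qy$ into $M_0$.
\end{itemize}
In both cases, add to $M_0$ a perfect matching of $Q-r_Q$, which exists by (F1).

Each $b_y$ is incident to at most one edge $f_Q$, because $\tilde F$ contains its pendant edge. Hence $M_0$ is a matching, and by construction it covers $S(F)\cap X$. By (F3), we can find a maximum matching $M$ that covers these vertices too. By (F2), $M$ also covers $Y\cup Z$. Therefore $M$ anchors $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Let $R^*,B^*$ be an optimal pair of disjoint matchings. Then $R^*\cup B^*$ is a 2-matching without odd cycles, and $R^*$ anchors it. By Lemma~\ref{lem:forward}, the simple graph $H$ has a triangle-free 2-matching of size $\nu_2(G)+d$.

Use Theorem~\ref{thm:hartvigsen} to compute a largest triangle-free 2-matching $\hat F$ of $H$. Lemma~\ref{lem:backward} yields a 2-matching $F$ of $G$ and an anchor $M$ with
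\begin{equation}\label{eq:bounds}
|F|\ge\nu_2(G)
\qquad\text{and}\qquad
|M|=\nu(G)\ge\tfrac12\,\nu_2(G).
\end{equation}
Since $F\subseteq\hat F$, it is triangle-free. Theorem~\ref{thm:structure}(ii) now gives two disjoint matchings of total size at least
\[
\frac{3|F|+|M|}{4}\ \ge\ \frac34\,\nu_2(G)+\frac18\,\nu_2(G)\ =\ \frac78\,\nu_2(G).\qedhere
\]
\end{proof}

\medskip
\hrule\smallskip
\noindent\textbf{Algorithm}
\smallskip\hrule
\begin{enumerate}
\item Compute the Gallai--Edmonds decomposition of $G$, and build $H$.
\item Compute a largest triangle-free 2-matching $\hat F$ of $H$.
\item Extract from $\hat F$ a 2-matching $F$ of $G$ and a maximum matching $M$ that anchors it (Lemma~\ref{lem:backward}).
\item Let $A_1$ be the union of $M$ and a maximum matching of $(V,F\setminus M)$.
\item Obtain $A_2$ from $F$ by opening its odd cycles and joining them along edges of $M$ (Lemma~\ref{lem:second}).
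\item Return the larger of $A_1$ and $A_2$, split into two matchings.
\end{enumerate}
\hrule

\section{A $5/6$-Approximation in Multigraphs}\label{sec:multi}

Only Step~2 requires the graph to be simple, and only this step needs more than ordinary matching algorithms. Allowing triangles there gives our second theorem.

\thmMulti*

\begin{proof}
Run the algorithm of Section~\ref{sec:simple}, but let $\hat F$ in Step~2 be a largest 2-matching of $H$, with no restriction on its cycles. Lemmas~\ref{lem:forward} and~\ref{lem:backward} again give~\eqref{eq:bounds}. By Theorem~\ref{thm:structure}(i), the output has size at least
\[
\frac{2|F|+|M|}{3}\ \ge\ \frac23\,\nu_2(G)+\frac16\,\nu_2(G)\ =\ \frac56\,\nu_2(G).
\]

We bound the running time. A maximum matching in a graph with $O(|E|)$ vertices and edges can be found in time $O(|E|^{3/2})$~\cite{MV80}. Step~1 needs one maximum matching $M^*$ of $G$. One further search of the blossom algorithm then yields the Gallai--Edmonds decomposition in linear time~\cite{LP86,GT85}.

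For Step~2 we use the standard reduction to matchings~\cite{Tut54,LP86}. Replace every vertex of $H$ by two copies. Replace every edge $e=uv$ by two adjacent vertices $e_u,e_v$, and join $e_u$ to both copies of $u$ and $e_v$ to both copies of $v$. The new graph has $O(|E|)$ vertices and edges. Given a maximum matching in it, the edges $e$ for which both $e_u$ and $e_v$ are matched to copies form a largest 2-matching of $H$.

In Step~3, a single matching computation on the disjoint union of the graphs $Q-r_Q$ gives $M_0$. We obtain $M$ from $M_0$ and $M^*$ by (F3). All remaining work is linear.
\end{proof}

\begin{remark}
If $G$ has no triangles, then $F$ is triangle-free automatically. On such graphs, with or without parallel edges, the algorithm of this section achieves the ratio $7/8$ in time $O(|E|^{3/2})$.
\end{remark}

\end{document}
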